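# A short proof of Suzuki's intermediate crossed product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that the operator algebras between the crossed products of a free action and of an extension of it are exactly the crossed products of the intermediate extensions. We give a short, self-contained proof of both the C\*-algebraic and the von Neumann algebraic statements, under the original hypotheses. One averaging formula extracts the Fourier coefficients in both cases. An operator is then recovered from its coefficients by the bicommutant theorem or the Hahn–Banach theorem.

## 1. The theorem and its history

Let $\Gamma$ be a discrete group. We consider two settings.

**(C)** $\Gamma$ has the approximation property (AP) of Haagerup and Kraus. It acts on locally compact Hausdorff spaces $X$ and $Y$, freely on $X$, and $\pi\colon Y\to X$ is a proper continuous equivariant surjection. Put $A=C_0(X)$ and $B=C_0(Y)$. The symbol $\rtimes$ denotes the reduced crossed product, and "closed" means norm closed.

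**(W)** $\Gamma$ is countable. It acts nonsingularly on standard probability spaces $(X,\mu)$ and $(Y,\nu)$, essentially freely on $X$, and $\pi\colon Y\to X$ is a measurable equivariant map with $\pi_*\nu\sim\mu$. Put $A=L^\infty(X)$ and $B=L^\infty(Y)$. The symbol $\rtimes$ denotes the von Neumann crossed product, and "closed" means $\sigma$-weakly closed.

In both settings we regard functions on $X$ as functions on $Y$, so that $A\subset B$.

**Theorem** (Suzuki [11, Main Theorem]). *In either setting, $D\mapsto D\rtimes\Gamma$ is a lattice isomorphism from the closed $\Gamma$-invariant $\ast$-algebras $A\subset D\subset B$ onto the closed $\ast$-algebras $A\rtimes\Gamma\subset Q\subset B\rtimes\Gamma$. Its inverse is $Q\mapsto Q\cap B$.*

As in [11], the intermediate extensions $Y\to Z\to X$ are identified with these algebras $D$, by $D=C_0(Z)$ or $D=L^\infty(Z)$.

### Previous proofs

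The simplest complete proof I know in the literature is Suzuki's. It has two steps: the Fourier coefficients of an element of $Q$ lie in $Q$, and the element can be recovered from them.

Ochi [9] refines Suzuki's covering argument to weaken the freeness assumption in (C). Amrutam, Hirshberg and Seth [1] give another proof of (C) for separable algebras and countable groups, using Rokhlin theorems in the bidual. Chifan and Das [4] develop a different method for trace-preserving actions. Cameron and Smith [3] treat the related inclusion $B\subset B\rtimes\Gamma$ of von Neumann algebras, using modular theory for the recovery step.

### What is new

The contribution is the proof. We keep Suzuki's two steps and replace the arguments for them.

| Step | In [11] | Here |
|---|---|---|
| Coefficients, (C) | A covering lemma, partitions of unity and a closure lemma (Lemmas 2.1, 2.2) | Iterate $a\mapsto\frac12(a+waw^*)$ and use Dini's theorem |
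| Coefficients, (W) | A measurable colouring built by Zorn's lemma, and $\sigma$-strong estimates using the centralizer of a state (Lemmas 3.1, 3.2) | The same iteration and dominated convergence |
| Recovery, (W) | The commutation theorem for crossed products, quoted from [12, V.7.14] | One line and the bicommutant theorem |
| Recovery, (C) | Quoted from [10, Proposition 3.4], which uses the tensor product characterization of the AP | The definition of the AP and Hahn–Banach |

We never cover or partition $X$, and we quote no structure theorem about crossed products or the AP.

The ingredients have classical sources. The averaging is a form of von Neumann's diagonal process (see [6]). The commutant computation is modelled on the proof that left and right convolution operators commute [8]. The convergence (2) below underlies Mercer's work [7]. Testing multipliers against elements of the predual is the method of Haagerup and Kraus [5].

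## 2. Notation

Write $(s\cdot b)(y)=b(s^{-1}y)$. Let $B$ act by multiplication on $H=\ell^2(Y)$ in (C), and on $H=L^2(Y,\nu)$ in (W). On $H\otimes\ell^2\Gamma=\bigoplus_t H_t$, where $H_t=H\otimes\delta_t$, put
$$b(\xi\otimes\delta_t)=(t^{-1}\cdot b)\xi\otimes\delta_t,\qquad u_s(\xi\otimes\delta_t)=\xi\otimes\delta_{st}.$$
Then $u_sbu_s^*=s\cdot b$, and $D\rtimes\Gamma$ is the closure of the finite sums $\sum_s d_su_s$ with $d_s\in D$. Set $M=B\rtimes\Gamma$.

View $a\in M$ as a $\Gamma\times\Gamma$ matrix. Its *Fourier coefficient* $a_s\in B$ is its $(e,s^{-1})$ entry. We have
$$\text{the $(r,t)$ entry of $a$ is } r^{-1}\cdot a_{rt^{-1}},\qquad\text{and}\qquad (au_s^*)_e=a_s. \tag{1}$$
These identities are immediate for finite sums and extend by continuity. For the same reason, elements of $D\rtimes\Gamma$ have their coefficients in $D$.

By (1), $a_su_s$ is the diagonal $\{rt^{-1}=s\}$ of the matrix $a$. Hence, for $\xi\in H_t$,
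$$a\xi=\sum_s a_su_s\xi,\qquad a^*\xi=\sum_s(a_su_s)^*\xi. \tag{2}$$
Both sums converge in norm, since they are the decompositions of $a\xi$ and $a^*\xi$ along $\bigoplus_r H_r$.

We also recall the definition of the AP ([5]; [2, §12.4]). Let $B_2(\Gamma)$ be the space of functions $h\colon\Gamma\to\mathbb C$ whose Schur multiplier
$$m_h\colon[x_{r,t}]\mapsto[h(rt^{-1})x_{r,t}]$$
is completely bounded, with norm $\|h\|=\|m_h\|_{\rm cb}$. Thus $\|m_h(x)\|\le\|h\|\,\|x\|$ for all operators $x$ on $H\otimes\ell^2\Gamma$. Let $P\subset B_2(\Gamma)^*$ be the norm closed span of the point evaluations; this is the usual predual of $B_2(\Gamma)$. The group has the *AP* if there is a net of finitely supported functions $h_i$ such that $\theta(h_i)\to\theta(1)$ for every $\theta\in P$.

## 3. The proof

**Lemma 1.** *Let $Q$ be a closed $\ast$-algebra with $A\subset Q\subset M$. If $a\in Q$, then $a_e\in Q$.*

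*Proof.* Choose a set $S\subset 1+A$ of unimodular functions on $X$ such that, whenever $x\ne x'$, some $w\in S$ satisfies $w(x)=-w(x')$. In (C), take all $e^{if}$ with $f\in C_0(X)$ real. In (W), take the sequence $w_n=1-2\chi_{X_n}$, where the Borel sets $X_n$ separate the points of $X$.

For $w\in S$, the contraction $\Phi_w(c)=\frac12(c+wcw^*)$ of $M$ preserves $Q$. It multiplies the coefficient $c_s$ by $\frac12\bigl(1+w\,(s\cdot\bar w)\bigr)$. In particular these maps commute. For finite $F\subset S$, their composition $\Phi_F=\prod_{w\in F}\Phi_w$ satisfies
$$\Phi_F(c)_s=k_{F,s}\,c_s,\qquad k_{F,s}(x)=\prod_{w\in F}\frac{1+w(x)\overline{w(s^{-1}x)}}{2}.$$
We have $k_{F,e}=1$. As $F$ grows, $|k_{F,s}|$ decreases, and it is eventually zero at each point $x$ with $s^{-1}x\neq x$. It suffices to deduce that $\Phi_F(a)\to a_e$.

(C) Let $s\ne e$ and $b\in C_0(Y)$. By freeness, $|k_{F,s}b|$ decreases pointwise to $0$. Dini's theorem, on the one-point compactification of $Y$, makes the convergence uniform. So $\Phi_F(c)\to c_e$ in norm for finite sums $c$. All the maps involved are contractions, so this holds for every $c\in M$.

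(W) Take $F=\{w_1,\dots,w_n\}$ and let $n\to\infty$. By essential freeness, $k_{F,s}\to0$ almost everywhere for $s\ne e$. By (1), nonsingularity and dominated convergence, each matrix entry of $\Phi_F(a)$ converges strongly to the corresponding entry of $a_e$. The sequence is bounded, so it converges $\sigma$-weakly to $a_e$. ∎

**Lemma 2.** *Let $N$ be a closed $\ast$-algebra with $A\subset N\subset M$, and let $a\in M$. If $a_su_s\in N$ for all $s$, then $a\in N$.*

*Proof.* (W) Let $T\in N'$, $\xi\in H_t$ and $\eta\in H_r$. By (2),
$$\langle Ta\xi,\eta\rangle=\sum_s\langle Ta_su_s\xi,\eta\rangle=\sum_s\langle T\xi,(a_su_s)^*\eta\rangle=\langle T\xi,a^*\eta\rangle .$$
Thus $Ta=aT$, and $a\in N''=N$.

(C) Let $\omega\in M^*$ vanish on $N$. Since $m_h(bu_s)=h(s)bu_s$, each $m_h$ preserves $M$. For $c\in M$, define $\theta_c\in B_2(\Gamma)^*$ by $\theta_c(h)=\omega(m_h(c))$. The linear map $c\mapsto\theta_c$ has norm at most $\|\omega\|$, and it sends finite sums to linear combinations of point evaluations. Hence $\theta_a\in P$, and the AP gives
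$$\omega(a)=\theta_a(1)=\lim_i\theta_a(h_i)=\lim_i\sum_s h_i(s)\,\omega(a_su_s)=0 .$$
By the Hahn–Banach theorem, $a\in N$. ∎

*Proof of the Theorem.* Let $Q$ be a closed $\ast$-algebra with $A\rtimes\Gamma\subset Q\subset M$. First, $Qu_s\subset Q$ for all $s$. In (W) this holds because $u_s\in Q$. In (C), $A$ contains an approximate unit $(f_i)$ for $B$, hence for $M$, and $au_s=\lim_i a(f_iu_s)\in Q$ for $a\in Q$. Taking adjoints gives $u_sQ\subset Q$ as well.

It follows that $D=Q\cap B$ is a closed $\Gamma$-invariant $\ast$-algebra containing $A$, and that $D\rtimes\Gamma\subset Q$. Conversely, let $a\in Q$. Lemma 1 gives $a_s=(au_s^*)_e\in D$ for every $s$, and Lemma 2 then gives $a\in D\rtimes\Gamma$. Therefore
$$Q=(Q\cap B)\rtimes\Gamma .$$

For any $D$ as in the Theorem, an element $b\in(D\rtimes\Gamma)\cap B$ satisfies $b=b_e\in D$. So $(D\rtimes\Gamma)\cap B=D$. The two maps are mutually inverse and preserve inclusions, so they are lattice isomorphisms. ∎

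## 4. Two by-products

Neither of the following is needed above.

**Arbitrary von Neumann coefficients.** The proof of Lemma 2(W) uses only (2). It therefore applies to any action of any discrete group on any von Neumann algebra: each element of the crossed product lies in the von Neumann algebra generated by its terms $a_su_s$. This contains [11, Corollary 3.4] in its full generality.

**Ochi's theorem.** Ochi [9] showed that in (C) freeness can be replaced by a weaker condition: $\pi^{-1}(x)$ is a single point whenever $x$ has nontrivial stabilizer. The same averages prove this. Freeness was used only in Lemma 1, and we need that lemma only for $Q\supset A\rtimes\Gamma$.

Fix $s\neq e$ and $b\in B$, and let $X^s\subset X$ be the closed set of points fixed by $s$. The map $\pi\colon\pi^{-1}(X^s)\to X^s$ is a proper continuous bijection, hence a homeomorphism. By Tietze's theorem, some $f\in A$ agrees with $b$ on $\pi^{-1}(X^s)$. Dini's theorem now gives $\|k_{F,s}(b-f)\|\to0$, while $k_{F,s}fu_s\in A\rtimes\Gamma$. Thus
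$$\operatorname{dist}\bigl(\Phi_F(c)-c_e,\;A\rtimes\Gamma\bigr)\to0$$
for finite sums $c$, and by contractivity for all $c\in M$. Taking $c\in Q$ gives $c_e\in Q$, as required.
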